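\documentclass[prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\pu}{p_{\mathrm{u}}}

\begin{document}

\title{Sharp onset of the prevalence of unstable attractors in networks of
pulse-coupled oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations indicate that unstable periodic attractors absorb almost all
initial states of large networks with delayed excitatory pulse coupling. We
prove this prevalence for small delays and locate its onset exactly. For $N$
logarithmic Mirollo--Strogatz oscillators of any curvature and any total
coupling below one, there is an explicit critical delay $\tau_N$ of order
$1/N$. Below it, the basin fraction of unstable attractors is zero for almost
all parameters. Above it, up to delays of order $(N\ln N)^{-1/2}$, this
fraction tends to one faster than any power of $1/N$. The limit
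$N\to\infty$ at fixed small delay $\tau$ remains open. There we show that a
single cluster of order $\tau N$ oscillators forces convergence to an
unstable orbit.
\end{abstract}

\maketitle

What a dissipative system does in the long run depends on the volumes of its
basins of attraction. An invariant set can have a basin of positive volume,
and so be an attractor in the sense of Milnor \cite{Milnor}, although almost
all nearby states move away from it. Timme, Wolf, and Geisel found such
\textit{unstable attractors} in networks of pulse-coupled oscillators with
delay \cite{Mirollo,Ernst}. Their simulations showed that the fraction
$\pu(N)$ of state space drawn to these attractors vanishes in small networks
and, for many parameters, approaches one in large networks \cite{TWG,TWG2}.
The \textit{existence} of unstable attractors has since been established
rigorously, first by Ashwin and Timme \cite{Ashwin} and then, in an open
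parameter region for each $N\geq3$, by Broer, Efstathiou, and Subramanian
\cite{Broer}. Connections among these attractors \cite{Kirst} and their
firing patterns \cite{Zou} have also been analyzed. These studies follow
selected orbits. To our knowledge, the published evidence for
\textit{prevalence} in large networks is numerical, and the point at which it
sets in has not been determined.

In this Letter, we follow typical trajectories from their initial phases to
their final state, for the oscillators and the coupling normalization of
Ref.~\cite{TWG}. We show that in large networks $\pu$ jumps from zero to
almost one at a critical delay, which we give in closed form. The transition
occurs when the pulse of one oscillator becomes too weak to keep a follower
locked to it. Beyond this point only a synchronized group can set the pace of
the network, and such a group is unstable against splitting.

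We study $N\geq2$ identical oscillators with phases $\phi_i\in[0,1)$ that grow
at unit rate. On reaching $\phi_i=1$ an oscillator \textit{fires}: it returns
to zero and emits a pulse, which arrives at the $N-1$ others after a delay
$\tau>0$. The simultaneous arrival of $p$ pulses raises the potential
\begin{equation}
U(\phi)=b^{-1}\ln\bigl[1+(e^b-1)\phi\bigr],\qquad b>0,
\end{equation}
by $p\eps/(N-1)$, where $0<\eps<1$. If the potential then reaches or exceeds
one, the oscillator fires at that moment and the surplus is lost. We write
\begin{equation}
a=\frac1{e^b-1},\quad A=a+1,\quad \Lambda=e^{b\eps},\quad
\lambda=\Lambda^{1/(N-1)},\quad \zeta=1-\frac1\lambda,\quad
T_0=\frac A\Lambda-a>0 .
\end{equation}
In the variable $x=\phi+a$, the reset value is $a$, the threshold is $A$, and
each pulse multiplies $x$ by $\lambda$. We assume $\tau<T_0$, which is the
condition $U(\tau)+\eps<1$.

Trajectories start with no pulses in transit, and $\pu(N)$ is the volume of
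the set of initial phases in $[0,1)^N$ that are attracted by unstable periodic
attractors. Every periodic orbit found below contains a moment with no pulses
in transit, and we perturb the phases at such a moment. The orbit is
\textit{stable} if all sufficiently small perturbations are erased, up to a
time shift. It is \textit{unstable} if almost every sufficiently small
perturbation eventually changes some interval between successive spikes of the
network by an amount bounded below independently of the perturbation. This is
the criterion of Ref.~\cite{Ashwin}, expressed in firing times. An orbit is
\textit{period-one} if each oscillator fires once per period, and a
\textit{cluster} is a set of oscillators that fire simultaneously.

The critical delay is
\begin{equation}
\label{tauN}
\tau_N=\frac{\Lambda T_0\,\zeta}{\Lambda(1+\zeta)-1},\qquad
\lim_{N\to\infty}N\tau_N=
\frac{b\eps\,(e^b-e^{b\eps})}{(e^b-1)(e^{b\eps}-1)} .
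\end{equation}
It is smaller than $T_0$ and decreases with $N$. We prove three statements, in
which $N_0$, $\tau_0$, $c_0$, and $C_0$ are positive constants that depend only
on $b$ and $\eps$.
\begin{itemize}
\item[(I)] \textit{Let $N\geq2$ and $\tau<\tau_N$. Every trajectory with
distinct initial phases reaches a period-one orbit in finite time. For almost
all such $(b,\eps,\tau)$, this orbit is stable for almost all initial phases,
so that $\pu(N)=0$.}
\item[(II)] \textit{Let $N\geq N_0$ and $\tau_N<\tau\leq\tau_0$. Every
trajectory in which a cluster of at least $C_0\tau N$ oscillators ever fires
reaches an unstable period-one orbit in finite time.}
\item[(III)] \textit{Let $N\geq N_0$ and
$\tau_N<\tau\leq c_0/\sqrt{N\ln N}$. Then}
\begin{equation}
\label{main}
\pu(N)\geq1-N^{\,3-\ln\ln N}.
\end{equation}
\end{itemize}

To prove them, we first reduce the dynamics to a recursion for the spike
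times. Successive spikes of one oscillator are at least $T_0$ apart (compare
\cite{Wu}). Indeed, during the earliest interval that violates this bound the
oscillator receives at most one pulse from each sender, so that
$x<\Lambda(a+T_0)=A$ and it cannot fire. Hence a time interval shorter than
$T_0$ contains at most $N$ spikes.

Along a given trajectory let $n(t)$ be the number of spikes at or before
$t-\tau$, and put
\begin{equation}
w(t)=\lambda^{-n(t)},\qquad y(t)=\int_t^\infty w,\qquad
\Theta(t)=Aw(t)+y(t).
\end{equation}
Since every oscillator fires at least once per unit time, $w$ decays
exponentially. For each oscillator, $xw+y$ is constant except at two kinds of
events. At its own spike, $x$ is reset to $a$. A time $\tau$ later, its own
pulse lowers $w$ without acting on $x$, so that $xw$ is divided by $\lambda$.
After a spike at time $t$ the constant therefore settles at
\begin{equation}
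R(t)=\lambda^{-1}\bigl[aw(t)+y(t)\bigr]+\zeta\,y(t+\tau),
\end{equation}
and the oscillator fires again as soon as $\Theta$ has fallen to this value.
Both $\Theta$ and $R$ are right-continuous and strictly decreasing. For
$t\leq t'$,
\begin{align}
R(t)-R(t')&=\frac a\lambda\bigl[w(t)-w(t')\bigr]
+\frac1\lambda\int_t^{t'}w+\zeta\int_{t+\tau}^{t'+\tau}w \label{span}\\
&\leq a\bigl[w(t)-w(t')\bigr]+(t'-t)\,w(t). \label{spanup}
\end{align}
Label the oscillators so that $\phi_1(0)\geq\dots\geq\phi_N(0)$, and set
$R_{i-N}=x_i(0)+y(0)$ for $1\leq i\leq N$. The spike times then obey
\begin{equation}
\label{rec}
t_k=\min\{t:\ \Theta(t)\leq R_{k-N}\},\qquad R_k=R(t_k),\qquad k\geq1,
\end{equation}
where spike $k$ belongs to oscillator $k$ modulo $N$. Because $R_0>R_1$,
induction shows that $R_k$ is nonincreasing and $t_k$ is nondecreasing in $k$.
Thus the firing order is preserved and clusters never break up, as is known
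from \cite{Wu}. We abbreviate $w_k=\lambda^{-k}$ and often use that
$w(t)\geq w_{k-1}$ for $t<t_k+\tau$.

Call spike $k$ \textit{active} if no pulse arrives at $t_k$. In this case
$\Theta(t_k)=R_{k-N}$. Say that it \textit{follows a pause} if $k=1$ or
$t_k-t_{k-1}>\tau$. Such a spike is active. If the spikes $k+rN$ follow pauses
for all $r\geq0$, we call the oscillators firing at these times a
\textit{pacemaker}.

A pacemaker forces the trajectory onto a period-one orbit in finite time. To
see this, we compute the return map between its spikes. Just before it fires,
no pulses are in transit, and the state is given by the ordered distances to
threshold $0=u_1\leq u_2\leq\dots\leq u_N\leq1$. Let $s_i$ be the next $N$
firing times, measured from this moment, and let
$v(s)=\lambda^{-\#\{j:\,s_j+\tau\leq s\}}$. By (\ref{rec}) and (\ref{span}),
the distances $u_i'$ just before the next spike of the pacemaker are given by
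\begin{align}
s_i&=\min\Bigl\{s\geq0:\ A[1-v(s)]+\int_0^sv\geq u_i\Bigr\},\label{si}\\
u_i'&=\Lambda\Bigl\{a[1-v(s_i)]+\int_0^{s_i}v
+(\lambda-1)\int_\tau^{\tau+s_i}v\Bigr\}.\label{ui}
\end{align}
Before time $s_i+\tau$, only pulses with $j<i$ arrive. The map is therefore
\textit{triangular}: $u_i'=f_i(u_i)$, where $f_i$ depends only on
$u_1,\dots,u_{i-1}$. Each $f_i$ is nondecreasing and consists of finitely many
affine pieces. These are \textit{plateaus}, on which $s_i$ is an arrival time,
and pieces of slope greater than $\Lambda$.

Suppose that $u_1,\dots,u_{i-1}$ have become constant. Then the iterates of
$u_i$ are monotone and bounded. If they never became constant, they would be
strictly monotone and would eventually lie in one piece. Their increments would
then be multiplied at each step by zero or by more than $\Lambda$, and both are
impossible. By induction on $i$, the whole state becomes constant. Since no
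piece has slope one, the same induction shows that there are only finitely many
period-one orbits with a pacemaker.

The critical delay appears in the map for the second oscillator,
\begin{equation}
\label{f2}
f_2(u)=\begin{cases}\Lambda(1+\zeta)\,u, & 0\leq u<\tau,\\
\Lambda\,[a\zeta+(1+\zeta)\tau], & \tau\leq u\leq\tau+A\zeta,\end{cases}
\end{equation}
which continues beyond the plateau without a jump and with slope greater than
$\Lambda$. The height of the plateau exceeds its right endpoint exactly when
$\tau>\tau_N$. In that case $f_2(u)>u$ for all $u>0$, so that $u_2=0$ on the
periodic orbit: the pacemaker contains at least two oscillators. Almost every
small perturbation makes $u_2$ positive. As long as the pauses persist, $u_2$
is then multiplied by $\Lambda(1+\zeta)>1$ in each period until it reaches
$\tau$. Hence either the interval between the first two spikes grows from zero
to at least $\tau$, or the interval preceding them shrinks from its
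unperturbed value, which exceeds $\tau$, to at most $\tau$. Thus \textit{for
$\tau>\tau_N$ every period-one orbit with a pacemaker is unstable}.

It remains to decide when a pacemaker emerges. For this purpose we introduce a
quantity that can only decrease from one spike of an oscillator to its next.
With $\beta=1+\zeta(a+\tau)$, let
\begin{equation}
Q_k=R_k-\frac{\beta\,w_{k-1}}{\lambda^N-1},\qquad k\geq1-N .
\end{equation}
Since $\Theta(t)-R(t)=(A-a/\lambda)w(t)+\zeta\int_t^{t+\tau}w$ and
$\beta=A-a/\lambda+\zeta\tau$, the decrement $d_k=Q_{k-N}-Q_k$ is
\begin{equation}
\label{dk}
d_k=\bigl[R_{k-N}-\Theta(t_k)\bigr]
+\Bigl(A-\frac a\lambda\Bigr)\bigl[w(t_k)-w_{k-1}\bigr]
+\zeta\int_{t_k}^{t_k+\tau}(w-w_{k-1}).
\end{equation}
All three terms are nonnegative, and all vanish if spike $k$ follows a pause.
As $Q_k\to0$ for $k\to\infty$, we obtain
\begin{equation}
\label{Qsum}
Q_{k-N}=\sum_{r\geq0}d_{k+rN}\geq0 .
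\end{equation}

We now prove (I), so let $\tau<\tau_N$. Suppose that spike $k$ does not follow
a pause, and let $j<k$ be the last spike that does. Then $w(t_j)=w_{j-1}$. For
$0\leq\nu\leq k-j$ we have $t_{j+\nu}\leq t_j+\nu\tau$, and hence
$w\leq w_{j-1+\nu}$ from time $t_j+\nu\tau$ on. With
$W=w_{j-1}+\dots+w_{k-2}$, the two integrals in (\ref{span}) for $R_j-R_k$ are
therefore at most $\tau W$ and $\tau W/\lambda$. Moreover,
$w(t_j)-w(t_k)\leq w_{j-1}-w_{k-1}=\zeta W$. This gives
\begin{equation}
\label{chain}
Q_k-Q_j\geq W\Bigl[\frac{\beta\zeta}{\lambda^N-1}
-\frac{a\zeta+(1+\zeta)\tau}{\lambda}\Bigr]
=W\,\frac{\Lambda(1+\zeta)-1}{\lambda^N-1}\,(\tau_N-\tau)>0 .
\end{equation}
Let $q\geq0$ be the smallest of the initial values $Q_{1-N},\dots,Q_0$. Every
$Q_k$ with $k\geq1$ either equals $Q_{k-N}$ or exceeds an earlier $Q_j$. Hence
$Q_k\geq q$ for all $k$, and $Q_k\to0$ implies $q=0$. For an oscillator $i$
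with $Q_{i-N}=0$, Eq.~(\ref{Qsum}) gives $Q_{i+rN}=0$ for all $r\geq0$. By
(\ref{chain}), all its spikes follow pauses. A pacemaker therefore exists, and
the trajectory reaches a period-one orbit. Two active spikes $k$ and $k+1$
coincide only if $R_{k-N}=R_{k+1-N}$. If the initial phases are distinct,
induction on $r$ thus shows that the pacemaker is a \textit{single}
oscillator.

The final orbit is stable if each $u_i$ with $i\geq2$ lies in the interior of a
plateau of $f_i$. In that case a small perturbation changes none of the $s_i$,
and by (\ref{ui}) it is erased in one period. We show that the alternative is
exceptional. If $u_i$ is not interior to a plateau, then
$u_i=A(1-\lambda^{-p'})+\int_0^{s_i}v$, where $\lambda^{-p'}$ is either
$v(s_i)=\lambda^{-p}$ or the left limit $v(s_i^-)$. The condition $u_i'=u_i$
becomes
\begin{equation}
\label{P}
P:=(\Lambda-1)\int_0^{s_i}v+\Lambda(\lambda-1)\int_\tau^{\tau+s_i}v
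+\Lambda a(1-\lambda^{-p})-A(1-\lambda^{-p'})=0 .
\end{equation}
Here $p\leq N-1$, and $p\geq1$ because $s_i>0$ makes the first two terms
positive.

Fix the temporal order, including ties, of all spikes and arrivals up to the
end of the first period on the final orbit. There are countably many choices.
Each spike then satisfies either $t_k=t_j+\tau$ for a fixed $j<k$, or
$\Theta(t_k)=R_{k-N}$. The latter equation is linear in $t_k$ and the earlier
spike times, and the coefficient of $t_k$ is a power of $\lambda$, up to sign.
Hence the spike times and $P$ are polynomials in $\lambda^{\pm1}$, $a$, $\tau$,
and the initial phases. Evaluate these polynomials formally at $\lambda=1$. The
equations reduce to $t_k=t_j+\tau$, $t_k=t_{k-N}+1$, or $t_k=1-\phi_k(0)$, so
$s_i$ becomes an integer combination of $1$, $\tau$, and the initial phases.
Since $\Lambda=\lambda^{N-1}$,
\begin{equation}
\partial_\lambda P\big|_{\lambda=1}=Ns_i-p'+a(p-p').
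\end{equation}
If $p'\neq p$, the coefficient of $a$ is nonzero. If $p'=p$, the constant term
is nonzero, because $N$ does not divide $p$. So $P$ does not vanish
identically, and (\ref{P}) holds only on a null set of parameters and initial
phases. As $(b,\eps)\mapsto(\lambda,a)$ is a diffeomorphism onto its image,
Fubini's theorem completes the proof of (I).

Above the critical delay, inequality (\ref{chain}) is no longer available, and
we use instead the persistence of episodes of intense firing. From now on
$\tau>\tau_N$, $N$ is large, and $\tau$ is small. The symbols $c$ and $C$
denote positive constants that depend only on $b$ and $\eps$ and may change
from line to line. We have $N\tau\geq c$ by (\ref{tauN}), and
\begin{equation}
\label{elem}
A\lambda^{-N}-a\geq T_0/2,\qquad
cp/N\leq1-\lambda^{-p}\leq\lambda^p-1\leq Cp/N\quad(0\leq p\leq N).
\end{equation}
Let $h(t)\leq N$ be the number of pulses in transit, that is, of spikes in
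$(t-\tau,t]$. Put $B=\Gamma\tau N$, with a constant $\Gamma\geq2/T_0$ to be
fixed below, and take $\tau_0<T_0/4$ with $\Gamma\tau_0\leq1$. A
\textit{burst} is a maximal time interval $[S,E)$ on which $h>B$. Each window
$(S+(\nu-1)\tau,S+\nu\tau]$, $\nu\geq1$, that ends inside the burst holds more
than $B$ spikes. If there were $\lfloor N/B\rfloor+1$ such windows, more than
$N$ spikes would occur within a time $1/\Gamma+\tau<T_0$. Hence
$E-S\leq1/\Gamma+\tau$.

Let $j$ be the first spike of a burst, so that $t_j=S$, and let $i>j$ satisfy
$t_i\leq E+\tau$. Then $t_i-t_j<T_0$, and so $i-j<N$. At most $(i-j)/B$ of the
windows end before $\min(t_i,E)$. Also, at most $B$ pulses are in transit just
before $S$. Therefore
\begin{equation}
t_i-t_j\leq2\tau+\frac{i-j}{\Gamma N},\qquad w(t_j)\leq\lambda^Bw_{j-1}.
\end{equation}
Now consider a time $t$ with $t_{i+N-1}\leq t<t_{i+N}$. At this time
$w(t)=\lambda^{h(t)}w_{i+N-1}$ and $\Theta(t)>R_i$, whereas
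$\Theta(t_{j+N})\leq R_j$. Consequently
$A[w(t_{j+N})-w(t)]<R_j-R_i$. We bound the right side by (\ref{spanup}), divide
by $w_{j-1}$, and write $z=\lambda^{j-i}$. This yields
\begin{equation}
A\lambda^{-N}\bigl(1-z\lambda^{h(t)}\bigr)
<a(\lambda^B-z)+\lambda^B\Bigl(2\tau+\frac{i-j}{\Gamma N}\Bigr).
\end{equation}
By (\ref{elem}), it follows that $c(i-j)<Ch(t)+CB+C(i-j)/\Gamma$, with
constants independent of $\Gamma$. We fix $\Gamma$ so large that the last term
is at most half the left side. Then there are constants $c_1,C_0>0$ and an
integer $M$ with $B<M\leq C_0\tau N$ such that
\begin{equation}
\label{burst}
h(t)\geq B+c_1(i-j)\quad\text{for}\quad t_{i+N-1}\leq t<t_{i+N},
\quad\text{provided that}\quad i\geq j+M,\ \ t_i\leq E+\tau .
\end{equation}
In words, a burst recurs one cycle later. It loses at most $M$ oscillators at
its front, and it recruits all those that fired within a time $\tau$ after its
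end.

Statement (II) follows because a cluster of size $M$ cannot be shed in this
way. Suppose that the spikes $m+1,\dots,m+M$ are simultaneous. For every
$r\geq0$ the same holds for $m+1+rN,\dots,m+M+rN$, and since $M>B$ these spikes
lie in a burst $[S_r,E_r)$. Let $K_r\geq m+M+rN$ be the last spike at or before
$E_r$. Take any $k>m+M+rN$ with $t_k\leq E_r+\tau$, and apply (\ref{burst}) to
$i=m+M+1+rN,\dots,k$. We find $h>B$ on $[t_{m+M+(r+1)N},t_{k+N})$, and hence
$t_{k+N}\leq E_{r+1}$. Thus $K_{r+1}\geq K_r+N$, with strict inequality unless
$t_{K_r+1}>E_r+\tau$. On the other hand, $K_r-rN\leq m+N$, because bursts are
shorter than $T_0$. So $K_r-rN$ is eventually constant, and from then on every
spike $K_r+1$ follows a pause. This is a pacemaker. The trajectory therefore
reaches a period-one orbit, which is unstable since $\tau>\tau_N$.

To prove (III), we show that random initial phases generate such a cluster.
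Let $\delta=\frac14\tanh(b\eps/4)$, $\mu=\lceil N/2\rceil$, and
$\ell=\lceil\ln N\rceil$. We need only two properties of the ordered initial
phases,
\begin{equation}
\label{good}
\phi_\mu(0)\geq\tfrac12-\delta,\qquad
\phi_i(0)-\phi_{i+\ell}(0)\geq1/N\quad(1\leq i\leq N-\ell).
\end{equation}
The first fails with probability at most $e^{-2\delta^2N}$, by Hoeffding's
inequality. The second fails with probability at most
$N\binom{N-1}{\ell}N^{-\ell}\leq N/\ell!\leq N^{2-\ln\ln N}$. For large $N$ the
sum is below $N^{3-\ln\ln N}$. Assume (\ref{good}) and suppose, for a
contradiction, that all clusters have fewer than $M$ members at all times. We
show in turn that a macroscopic burst forms, that it is compressed, and that
it then leaves too little room for small clusters.

First, a macroscopic burst forms. By (\ref{Qsum}),
\begin{equation}
Q_{\mu-N}\geq Q_{\mu-N}-Q_{1-N}=\phi_\mu(0)-\phi_1(0)
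+\frac{\beta\lambda^N(1-\lambda^{1-\mu})}{\lambda^N-1}.
\end{equation}
The last term tends to $\sqrt\Lambda/(\sqrt\Lambda+1)=\frac12+2\delta$ as
$N\to\infty$, so $Q_{\mu-N}\geq\delta/2$. Let $h_k=k-1-n(t_k^-)$ count the
spikes of lower index in $[t_k-\tau,t_k]$. Then $h_k\leq N$ and
$h_k\leq h(t_k^-)+h(t_k)$. Inserting $R_{k-N}\leq\Theta(t_k^-)$ in (\ref{dk})
gives $d_k\leq(A+1)[w(t_k^-)-w_{k-1}]\leq Cw_{k-1}h_k/N$. Therefore
\begin{equation}
\frac\delta2\leq C\sum_{r\geq0}\Lambda^{-r}\,\frac{h_{\mu+rN}}N .
\end{equation}
So there are constants $\eta>0$ and $r_0$ such that $h_{\mu+rN}\geq4\eta N$ for
some $r\leq r_0$. At or just before this spike, $h\geq2\eta N>B$. That moment
lies in a burst, and at most $B$ of the pulses in transit were sent before the
burst began. If $j\leq(r_0+1)N$ is its first spike, the burst thus contains the
spike $k=j+\lceil\eta N\rceil$.

Second, this burst is compressed. Let $\rho=\lceil C_1\ln N\rceil$, with a
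constant $C_1$ chosen below. In the range of delays in (III) we have
$(\rho+1)M\leq\eta N/4$ for large $N$. We claim that for every $r\leq\rho$
there is a burst with first spike $j_r\leq j+r(N+M)$ and end
$E_r\geq t_{k+rN}$. Given this for $r$, Eq.~(\ref{burst}) shows that $h>B$ on
$[t_{j+(r+1)(N+M)-1},t_{k+(r+1)N})$. This interval is not empty, because no $M$
spikes are simultaneous. The claim for $r+1$ follows.

We follow the block of spikes from $\alpha+rN$ to $k+rN$, where
$\alpha=j+\lceil\eta N/2\rceil$, through its normalized width
\begin{equation}
\sigma_r=\bigl(R_{\alpha+rN}-R_{k+rN}\bigr)/w_{\alpha+rN}.
\end{equation}
For $r<\rho$ put $t=t_{\alpha+(r+1)N}$ and $t'=t_{k+(r+1)N}>t$. Every index $i$
of the $r$th block has $i-j_r\geq\eta N/4$, so (\ref{burst}) gives $h\geq cN$
throughout $[t,t')$. Counting windows of length $\tau$ as before, we get
$t'-t\leq C\tau$. By (\ref{rec}),
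\begin{equation}
A\bigl[w(t)-w(t'^-)\bigr]\leq\Theta(t)-\Theta(t'^-)
\leq R_{\alpha+rN}-R_{k+rN}.
\end{equation}
Fewer than $M$ pulses arrive at $t'$, so that $w(t'^-)-w(t')\leq C\tau w(t)$.
Also $w(t)\leq Cw_{\alpha+(r+1)N}$, since $h\leq N$. Equation (\ref{spanup})
now yields
\begin{equation}
\sigma_{r+1}\leq\frac{a\lambda^N}A\,\sigma_r+C\tau
\leq\kappa\sigma_r+C\tau,\qquad \kappa=\frac a{a+T_0/2}<1,
\end{equation}
and it also yields $\sigma_0\leq C$. We choose $C_1$ so that
$\kappa^\rho\leq1/N$. Because $N\tau\geq c$, we conclude that
$\sigma_\rho\leq C\tau$.

Third, distinct spike times cannot be packed arbitrarily densely. Call the
indices $rN+1,\dots,(r+1)N$ \textit{round} $r$, so that round $-1$ holds the
initial data. Choose a constant $c_2\leq1$ with $c_2/N\leq a\zeta$. We claim
that \textit{among any $\ell+r+2$ distinct values of $R_i$ in round $r$, the
largest and the smallest differ by at least}
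\begin{equation}
\omega_r=c_2\,w_{(r+1)N}/N .
\end{equation}
For $r=-1$ this follows from (\ref{good}). For $r\geq0$, let $t<t'$ be the
first and the last of the corresponding spike times. If a pulse arrives in
$(t,t']$, then (\ref{span}) gives $R(t)-R(t')\geq a\zeta w(t')\geq\omega_r$.
Otherwise, all these spikes except possibly the first are active. Their values
$R_{i-N}=\Theta(t_i)$ are then $\ell+r+1$ distinct values in round $r-1$, which
differ by at most $\int_t^{t'}w$. By induction this integral is at least
$\omega_{r-1}$, and (\ref{span}) gives
$R(t)-R(t')\geq\omega_{r-1}/\lambda\geq\omega_r$. This proves the claim.

The block from $\alpha+\rho N$ to $k+\rho N$ meets at most two rounds, each
with $r\leq C\ln N$. Its values of $R$ lie in an interval of length
$\sigma_\rho w_{\alpha+\rho N}\leq C\tau N\omega_r$. By the claim, each of
these rounds contributes at most
\begin{equation}
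(\ell+r+2)(C\tau N+1)\leq C\tau N\ln N
\end{equation}
distinct spike times. The block contains at least $\eta N/3$ spikes, so one of
its clusters has at least $c/(\tau\ln N)$ members. If
$\tau^2N\ln N\leq c_0^2$ with $c_0$ small enough, this number exceeds
$C_0\tau N\geq M$, which is the desired contradiction. A cluster of size $M$
therefore forms. By the proof of (II), every initial state satisfying
(\ref{good}) ends on one of finitely many unstable period-one orbits. Those
with basins of zero volume absorb only a null set, and the others are unstable
attractors. This proves (\ref{main}).

Since $\tau_N$ decreases with $N$, the threshold can also be read as a
critical network size, approximately $0.70/\tau$ for $b=3$, $\eps=0.2$, and
small $\tau$. For these values of $b$ and $\eps$, Eq.~(\ref{tauN}) gives
$\tau_4\approx0.1505$ and $\tau_5\approx0.1239$. The delay $\tau=0.15$ used in
Ref.~\cite{TWG} lies between the two. This agrees with the observation made
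there that unstable attractors are absent for $N\leq4$ and appear in larger
networks.

Our results stop short of the limit $N\to\infty$ at a \textit{fixed} delay.
The argument above guarantees clusters of about $1/\tau$ oscillators, up to a
logarithm, whereas (II) asks for about $\tau N$. We do not know whether later
mergers close this gap when $N\gg\tau^{-2}$. Statement (II) does hold at any
fixed small delay, for all large $N$. It shows that a stable periodic attractor
reached from our initial states can contain only clusters smaller than
$C_0\tau N$. It also gives $\pu(N)>0$, because by (\ref{si}) the first pulse
synchronizes $N-1$ oscillators whenever
$\tau<\phi_1(0)-\phi_i(0)<\tau+A\zeta$ for all $i\geq2$. The proofs use the
logarithmic form of $U$, which makes the return map triangular, and we have not
extended them to other concave potentials. Nor do we determine where a
trajectory goes after it has been perturbed away from an unstable attractor.

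In summary, we have proved that unstable attractors take over the state space
of large pulse-coupled networks abruptly, at the delay (\ref{tauN}). Below it,
a single oscillator sets the pace and the final state is generically stable.
Above it, in a range of delays whose endpoints differ by a factor of order
$\sqrt{N/\ln N}$, all but a vanishing fraction of initial states end in finite
time on a periodic orbit that an arbitrarily small perturbation destroys.

\begin{thebibliography}{10}
\bibitem{Milnor} J. Milnor, Commun. Math. Phys. \textbf{99}, 177 (1985).
\bibitem{Mirollo} R. E. Mirollo and S. H. Strogatz, SIAM J. Appl. Math.
\textbf{50}, 1645 (1990).
\bibitem{Ernst} U. Ernst, K. Pawelzik, and T. Geisel, Phys. Rev. Lett.
\textbf{74}, 1570 (1995); Phys. Rev. E \textbf{57}, 2150 (1998).
\bibitem{TWG} M. Timme, F. Wolf, and T. Geisel, Phys. Rev. Lett. \textbf{89},
154105 (2002). The growth of phase differences inside a cluster under
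subthreshold input, which appears here in Eq.~(\ref{f2}), and the creation of
clusters by suprathreshold input were identified there as the ingredients of
an unstable attractor.
\bibitem{TWG2} M. Timme, F. Wolf, and T. Geisel, Chaos \textbf{13}, 377
(2003).
\bibitem{Ashwin} P. Ashwin and M. Timme, Nonlinearity \textbf{18}, 2035
(2005).
\bibitem{Broer} H. Broer, K. Efstathiou, and E. Subramanian, Nonlinearity
\textbf{21}, 13 (2008).
\bibitem{Kirst} C. Kirst and M. Timme, Phys. Rev. E \textbf{78}, 065201
(2008); H. Broer, K. Efstathiou, and E. Subramanian, Nonlinearity \textbf{21},
1385 (2008).
\bibitem{Zou} H. Zou, X. Gong, and C.-H. Lai, Phys. Rev. E \textbf{82}, 046209
(2010). This work relates unstable attractors to simultaneous active firing.
\bibitem{Wu} W. Wu and T. Chen, Nonlinearity \textbf{20}, 789 (2007);
arXiv:0810.4798; W. Wu, B. Liu, and T. Chen, Neural Networks \textbf{23}, 783
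(2010). For $U(\tau)+\eps<1$ and general concave $U$, these works show that
interspike intervals exceed $\tau$ and that the firing order and clusters are
preserved.
\end{thebibliography}

\end{document}
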